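\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fdn}{\mathcal{F}^{\textup{dn}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Il}{\underline{I}}
\newcommand{\Iu}{\overline{I}}
\newcommand{\ulo}{\underline{u}_\lambda}
\newcommand{\uhi}{\overline{u}_\lambda}

\title{Dependence uncertainty without unbounded utility:\\ a sharp axiomatization on arbitrary product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

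\begin{document}
\maketitle

\begin{abstract}
\noindent
A decision maker who knows only the marginal distributions of several risks may value each act between its worst and best expected utility over their couplings. Bauch and Hartmann axiomatize this model for finite state spaces and utility that is unbounded in both directions. We remove both restrictions and allow any number of sources. Their dominance axiom is applied after the act has been mixed with a constant, the act keeping weight $\lambda$. For every $\lambda$ we find the model that this axiom characterizes, and for every utility function and all marginal beliefs we determine exactly which weights yield the coupling bounds. With $n$ sources, the largest weight that always works is $1/n$. With two or more sources, the original weight $1$ works only for utility onto the real line or for two fair coins. We also characterize countably additive representations for any family of standard Borel sources. When $k$ finite sources overlap, a weight works on all state spaces if and only if it is at most $1/k$ and the overlap pattern is acyclic.
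\smallskip

\noindent\emph{keywords:} dependence uncertainty, bounded utility, confidence functions, transportation paradox
\end{abstract}

\section{Introduction}

A lender may know how often each of its borrowers defaults and have no record of how often they default together. An engineer may have tested every component of a system but never the system as a whole. In both cases the marginal distributions are settled and the joint distribution is open. Such problems often have a best and a worst outcome, such as full repayment and total loss. They also often involve continuous risks, or an open-ended sequence of risks.

\citet[Theorem 1]{BH} give a behavioral foundation for choice under this kind of \emph{dependence uncertainty}. From five axioms they derive a utility function $u$, a marginal belief $p_i$ on each source $i$, and the representation
\begin{equation}\label{eq:DU}
V(f)=\alpha(f)\min_{p\in\cP}\int u(f)\md p+(1-\alpha(f))\max_{p\in\cP}\int u(f)\md p ,
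\end{equation}
where $\cP$ is the set of joint distributions with marginals $p_i$ and $\alpha(f)\in[0,1]$. Their state space is finite, and their Unboundedness axiom forces the range of $u$ to be $\R$. This rules out every finite set of prizes, as well as exponential utility. They show by a $3\times 3$ example that the axiom cannot simply be deleted.

We characterize \eqref{eq:DU} with no restriction on the range of utility, on the sources, or on their number (Theorem \ref{thm:main}). Unboundedness is dropped, and the dominance axiom is applied to an act after it has been \emph{diluted}, that is, mixed with a constant. The weight $\lambda$ left on the act indexes a family of axioms, and $\lambda=1$ is the axiom of Bauch and Hartmann.

We then determine how much dilution is needed. Each fixed $\lambda$ characterizes a version of \eqref{eq:DU} in which distributions outside $\cP$ also count, subject to an explicit penalty (Theorem \ref{thm:fixed}). The case $\lambda=1$ describes what their four remaining axioms characterize, and it reduces to their theorem when $u$ is onto $\R$. For bounded utility, the weight $\lambda$ forces \eqref{eq:DU} if and only if
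\[
\lambda\le 1/\kappa ,
\]
where the \emph{leverage} $\kappa$ depends only on the probability of the least likely event of each source (Theorem \ref{thm:threshold}, which also covers all unbounded ranges). The leverage of $n$ sources is at most $n$, with equality for continuous sources. With at least two sources, it equals $1$ only for two fair coins.

Two further results complete the analysis. For finitely many standard Borel sources, a continuity axiom on each single source makes the representation countably additive. For infinitely many sources this fails, and we give an axiom that is necessary and sufficient (Theorem \ref{thm:sigma}). Finally, we let finite sources overlap, so that the joint distributions of $k$ blocks of coordinates are known. The axiomatization survives, and one weight $\lambda$ serves all state spaces exactly when the blocks are acyclic and $\lambda\le 1/k$ (Theorem \ref{thm:overlap}).

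Acts take finitely many values throughout. Our sharpness statements concern the weight in the dominance axiom; they do not exclude axioms of a different form.

\paragraph{Related literature.}
The closest work is \citet{BH}. The model, the notion of dependence neutrality and Axioms \ref{ax:order}--\ref{ax:indep} are theirs. An act-dependent weight on the worst and the best case appears in \citet{GMM}, who assume Certainty Independence. \citet{Lehrer} axiomatizes a decision maker who knows the expectations of some random variables and values an act by its best approximation from below. Envelopes of this kind bound our functionals. Their dual form is an instance of the confidence model of \citet{CF}; here the confidence function is determined by the marginal beliefs.

The duality between couplings and sums of one-variable functions is classical. We use the theorem of \citet{Kellerer} for finitely many sources and follow his method, based on the capacitability theorem of \citet{Choquet}, for infinitely many. \citet{CW} study upper and lower expectations over all copulas, with the marginals and the decision criterion taken as given.

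The failure of \eqref{eq:DU} under bounded utility is a form of the transportation paradox, in which shipping more goods costs less \citep{CK,Szwarc}. \citet{DKW} identify the cost matrices that avoid the paradox for all marginals. Proposition \ref{prop:floor} reverses the roles: it fixes the marginals and finds the least surcharge that removes the paradox for all costs.

Acyclicity is the condition under which pairwise consistent overlapping marginals always have a joint extension \citep{Vorobev}. For three pairwise marginals, \citet{GKZ} show that dual solutions are bounded in the product case and may fail to exist in general.

\bigskip
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:bounds} introduces the bounds used in the representations of Section \ref{sec:model}. Section \ref{sec:leverage} finds the critical weight. Sections \ref{sec:sigma} and \ref{sec:overlap} treat countable additivity and overlapping sources. The appendix contains the proofs.

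\section{Preliminaries and notation}\label{sec:prelim}

Let $N$ be a nonempty set of \emph{sources}, of any cardinality. Source $i$ is a set $\Omega_i$ with an algebra of events $\Sigma_i\neq\{\emptyset,\Omega_i\}$. The state space is $\Omega=\prod_{i\in N}\Omega_i$. For $E\in\Sigma_i$ put $[E]=\{\omega\mid\omega_i\in E\}$, and let $\Sigma$ be any algebra on $\Omega$ containing all these sets. Probabilities are finitely additive unless stated otherwise, and $\Delta(\Omega)$ is the set of probabilities on $\Sigma$. The letter $J$ denotes a nonempty finite subset of $N$.

Let $B$ be the space of measurable real functions on $\Omega$ with finitely many values. Let $A\subseteq B$ be the span of the indicators $\one_{[E]}$, $E\in\Sigma_i$, $i\in N$. Its members are the \emph{additive} functions $a(\omega)=\sum_{i\in J}a_i(\omega_i)$. Note that $\min a=\sum_i\min a_i$ and $\max a=\sum_i\max a_i$. We write $\varphi^+=\max\{\varphi,0\}$.

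As in \citet{AA}, $X$ is the set of finitely supported lotteries on a set of prizes. An \emph{act} is a measurable map $f\colon\Omega\to X$ with finitely many values, and $\F$ is the set of acts. Lotteries are identified with constant acts, and mixtures are taken state by state. The bet $x_Ey$ pays $x$ on $E$ and $y$ elsewhere. Given a relation $\succcurlyeq$ on $\F$, we write $f\ge g$ if $f(\omega)\succcurlyeq g(\omega)$ for every $\omega$.

\section{Dependence uncertainty set and confidence bounds}\label{sec:bounds}

The following example shows what goes wrong when utility is bounded and how dilution repairs it.

\begin{example}[A series system]\label{ex:series}
A machine runs only if both of its components work. Each works with probability $1-\eta$, where $0<\eta<1/2$. There are two prizes, with $u(x)=1$ and $u(y)=0$, and the act $f$ pays $x$ if the machine runs and $y$ otherwise. Every joint distribution gives $f$ an expected utility of at least $1-2\eta$.

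Suppose we try to establish this bound by comparing $f$ with an act whose utility profile is additive, and whose value is therefore known. An additive profile between $0$ and $u(f)$ vanishes in three states, hence in all four. We learn only that $f\succcurlyeq y$, however small $\eta$ is.

Now let $h$ select a component by a fair coin and pay $x$ if that component works and $y$ otherwise. Its profile is additive and its value is $1-\eta$. Table \ref{tab:series} shows that $\frac12f+\frac12x\ge h$. As $1-\eta=\frac12(1-2\eta)+\frac12u(x)$, cancelling $x$ gives exactly the bound $1-2\eta$.
\end{example}

\begin{table}[htb]
\centering
\begin{tabular}{c||c|c}
$f$ & $W_2$ & $D_2$\\\hline\hline
$W_1$ & $1$ & $0$\\\hline
$D_1$ & $0$ & $0$
\end{tabular}\quad
\begin{tabular}{c||c|c}
$\frac12f+\frac12x$ & $W_2$ & $D_2$\\\hline\hline
$W_1$ & $1$ & $1/2$\\\hline
$D_1$ & $1/2$ & $1/2$
\end{tabular}\quad
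\begin{tabular}{c||c|c}
$h$ & $W_2$ & $D_2$\\\hline\hline
$W_1$ & $1$ & $1/2$\\\hline
$D_1$ & $1/2$ & $0$
\end{tabular}
\caption{Utility profiles in Example \ref{ex:series}. Component $i$ works ($W_i$) or is defective ($D_i$).}\label{tab:series}
\end{table}

Fix \emph{marginals}, that is, a probability $p_i$ on each $\Sigma_i$. The \emph{dependence uncertainty set} is
\[
\cP=\{p\in\Delta(\Omega)\mid p([E])=p_i(E)\text{ for all }i\in N,\ E\in\Sigma_i\}.
\]
For $a=\sum_ia_i\in A$ put $L(a)=\sum_i\int a_i\md p_i$. This sum lies between $\min a$ and $\max a$ for every decomposition of $a$. So $L$ is a well-defined positive linear functional with $L(1)=1$.

\begin{definition}[Confidence bounds]
The \emph{confidence} of $p\in\Delta(\Omega)$ on the sources in $J$ is
\[
\gamma_J(p)=\max\{t\in[0,1]\mid p([E])\ge t\,p_i(E)\text{ for all }i\in J,\ E\in\Sigma_i\}.
\]
For $\varphi\in B$ and a real \emph{floor} $b\le\min\varphi$, let
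\[
\Il_b(\varphi)=\sup_J\ \inf_{p:\ \gamma_J(p)>0}\left\{b+\frac1{\gamma_J(p)}\int(\varphi-b)\md p\right\}.
\]
Let $\Il_{-\infty}(\varphi)=\min_{p\in\cP}\int\varphi\md p$. For $b\in[\max\varphi,\infty]$, let $\Iu_b(\varphi)=-\Il_{-b}(-\varphi)$.
\end{definition}

If $N$ is finite, the supremum is attained at $J=N$. The members of $\cP$ have confidence $1$. A distribution with other marginals is penalized, and the penalty grows as the floor falls. The bounds also have a description as envelopes.

\begin{proposition}[Envelopes]\label{prop:envelope}
The set $\cP$ is nonempty, the minimum defining $\Il_{-\infty}$ is attained, and for $b\in[-\infty,\min\varphi]$,
\begin{equation}\label{eq:envelope}
\Il_b(\varphi)=\sup\{L(a)\mid a\in A,\ b\le a\le\varphi\}.
\end{equation}
\end{proposition}

\section{Dependence uncertainty with an arbitrary utility range}\label{sec:model}

\subsection{Dependence-neutral acts}

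Let $Q$ be the set of bounded finitely additive signed measures $q$ on $\Sigma$ with $q([E])=0$ for all $i$ and $E\in\Sigma_i$. Following \citet{BH}, call $f$ \emph{dependence neutral} if $\int u(f)\md q=0$ for every $q\in Q$ and every affine $u\colon X\to\R$. These acts form a convex set $\Fdn\supseteq X$, which is defined without reference to preferences.

\begin{proposition}\label{prop:neutral}
An act $f$ is dependence neutral if and only if $u(f)\in A$ for every affine $u$. If $u$ is affine and nonconstant and $a\in A$ takes its values in $u(X)$, then $a=u(h)$ for some $h\in\Fdn$.
\end{proposition}

\subsection{Representation}

We keep three of the axioms of \citet{BH}.

\begin{axiom}[Weak Order]\label{ax:order}
The relation $\succcurlyeq$ is a weak order, and $f\succ g$ for some $f,g\in\F$.
\end{axiom}

\begin{axiom}[Bracketed Archimedean]\label{ax:arch}
If $f\succ g\succ h$ with $f,h\in\Fdn$ and $g\in\F$, then $sf+(1-s)h\succ g\succ tf+(1-t)h$ for some $s,t\in(0,1)$.
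\end{axiom}

\begin{axiom}[$\Fdn$-Independence]\label{ax:indep}
If $f,g,h\in\Fdn$ and $t\in(0,1)$, then $f\succcurlyeq g$ is equivalent to $tf+(1-t)h\succcurlyeq tg+(1-t)h$.
\end{axiom}

The fourth axiom depends on a weight $\lambda\in(0,1]$.

\begin{axiom}[$\lambda$-Diluted Dominance]\label{ax:dom}
Let $f\in\F$, $x\in X$ and $g,h\in\Fdn$ with $h\sim\lambda g+(1-\lambda)x$. Then
\[
\lambda f+(1-\lambda)x\ge h\ \Rightarrow\ f\succcurlyeq g
\qquad\text{and}\qquad
h\ge\lambda f+(1-\lambda)x\ \Rightarrow\ g\succcurlyeq f .
\]
\end{axiom}

Both $f$ and the benchmark $g$ are diluted with $x$, and the diluted benchmark is exchanged for an equally good dependence-neutral act. If this produces statewise dominance, it settles the ranking of $f$ and $g$. For $\lambda=1$ the axiom is, given Axiom \ref{ax:order}, the Bracketed Dominance of \citet{BH}:
\begin{equation}\label{eq:BD}
f\ge g\ \Rightarrow\ f\succcurlyeq g\qquad\text{whenever $f$ or $g$ is in }\Fdn .
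\end{equation}

A \emph{dependence uncertainty representation} consists of a nonconstant affine $u\colon X\to\R$, marginals $(p_i)_{i\in N}$ and a map $\alpha\colon\F\to[0,1]$ such that \eqref{eq:DU} represents $\succcurlyeq$.

\begin{theorem}[Dependence uncertainty]\label{thm:main}
For a relation $\succcurlyeq$ on $\F$, the following are equivalent:
\begin{enumerate}
\item $\succcurlyeq$ satisfies Axioms \ref{ax:order}--\ref{ax:indep} and $\lambda$-Diluted Dominance for every $\lambda\in(0,1]$.
\item $\succcurlyeq$ has a dependence uncertainty representation.
\end{enumerate}
If there are $n<\infty$ sources, the single weight $\lambda=1/n$ is enough in 1. The marginals are unique, $u$ is cardinally unique, and $\alpha(f)$ is unique whenever $\int u(f)\md p$ is not constant on $\cP$.
\end{theorem}

We derive this from an exact description of what each single weight implies. Consider the interval
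\[
U_\lambda=\left\{\frac{u(z)-(1-\lambda)u(x)}{\lambda}\ \middle|\ x,z\in X\right\}\supseteq u(X),
\]
and let $\ulo$ and $\uhi$ be its endpoints, possibly infinite. Thus $U_1=u(X)$, and $U_\lambda=[1-1/\lambda,1/\lambda]$ if $u(X)=[0,1]$.

\begin{theorem}[A fixed weight]\label{thm:fixed}
For $\lambda\in(0,1]$ and a relation $\succcurlyeq$ on $\F$, the following are equivalent:
\begin{enumerate}
\item $\succcurlyeq$ satisfies Axioms \ref{ax:order}--\ref{ax:indep} and $\lambda$-Diluted Dominance.
\item There are a nonconstant affine $u$, marginals $(p_i)_{i\in N}$ and $\alpha\colon\F\to[0,1]$ such that $\succcurlyeq$ is represented by
\begin{equation}\label{eq:conf}
V(f)=\alpha(f)\,\Il_{\ulo}(u(f))+(1-\alpha(f))\,\Iu_{\uhi}(u(f)).
\end{equation}
\end{enumerate}
The marginals are unique and $u$ is cardinally unique. Given $u$, the functional $V$ is unique, and so is $\alpha(f)$ whenever the two bounds differ.
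\end{theorem}

If $u(X)=\R$, then \eqref{eq:conf} is \eqref{eq:DU}. Theorem 1 of \citet{BH} is the case in which, in addition, $\lambda=1$ and $\Omega$ is finite.

\section{Leverage and the critical weight}\label{sec:leverage}

We now ask when \eqref{eq:conf} and \eqref{eq:DU} describe the same preferences. The marginals enter the answer only through the numbers
\[
\eps_i=\inf\{p_i(E)\mid E\in\Sigma_i,\ E\neq\emptyset\}\in[0,\tfrac12].
\]

\begin{definition}[Leverage]
A vector $t\in[0,\infty)^J$ is \emph{feasible} if there is a random subset $S$ of $J$ such that
\[
\Pr(i\in S)>\eps_i\ \text{ for all }i\in J
\qquad\text{and}\qquad
\sum_{i\in S}t_i\le1\ \text{ almost surely}.
\]
The \emph{leverage} $\kappa\in[1,\infty]$ is the supremum of $\sum_{i\in J}t_i$ over all $J$ and all feasible $t$.
\end{definition}

Think of an insurer with one unit of capital who sells a policy of face value $t_i$ on the least likely event of source $i$. The leverage is the largest total face value for which some pattern of dependence keeps her solvent, even if every claim is slightly more likely than she believes.

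\begin{proposition}[The critical floor]\label{prop:floor}
Let $c\in[0,\infty)$. The equality $\Il_{-c}(\varphi)=\min_{p\in\cP}\int\varphi\md p$ holds for all $\varphi\in B$ with $0\le\varphi\le1$ if and only if $c\ge\kappa-1$.
\end{proposition}

Fix a nonconstant affine $u$ and marginals. Call $\lambda$ \emph{sufficient} if every preference that satisfies Axioms \ref{ax:order}--\ref{ax:indep} and $\lambda$-Diluted Dominance, and has this utility and these marginals in Theorem \ref{thm:fixed}, has a dependence uncertainty representation.

\begin{theorem}[The critical weight]\label{thm:threshold}
A weight $\lambda\in(0,1]$ is sufficient if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $\lambda\kappa\le1$;
\item $u(X)$ is a half-line and $\lambda<1$;
\item $u(X)=\R$.
\end{enumerate}
Otherwise there is a counterexample that is monotone on all of $\F$.
\end{theorem}

Call source $i$ a \emph{fair $d$-sided die} if $\Sigma_i$ is generated by a partition into $d\ge2$ equally likely events, and a \emph{fair coin} if $d=2$.

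\begin{proposition}[Values of the leverage]\label{prop:values}\leavevmode
\begin{enumerate}[(i)]
\item With $n<\infty$ sources, $\kappa\le n$, with equality if and only if $\sum_i\eps_i<1$.
\item $\kappa=1$ if and only if there is one source or the sources are two fair coins.
\item $\kappa<\infty$ if and only if, for some $\delta>0$, only finitely many $\eps_i$ are below $\delta$.
\item Three fair coins have $\kappa=3/2$. Infinitely many fair $d$-sided dice have $\kappa=d$.
\end{enumerate}
\end{proposition}

By (i), the weight $1/n$ in Theorem \ref{thm:main} cannot be raised. Under bounded utility, the weight $1/2$ is sufficient for an infinite sequence of fair coins, whereas no single weight is sufficient for an infinite sequence of continuous risks. Taking $\lambda=1$ settles when Unboundedness can simply be deleted.

\begin{corollary}\label{cor:coins}
With at least two sources, Bracketed Dominance is sufficient if and only if $u(X)=\R$ or the sources are two fair coins.
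\end{corollary}

\section{Countable additivity}\label{sec:sigma}

In this section each $(\Omega_i,\Sigma_i)$ is a standard Borel space and $\Sigma$ is the product $\sigma$-algebra. Let $\cP^\sigma$ be the set of countably additive members of $\cP$. A \emph{countably additive representation} has countably additive marginals and takes the form \eqref{eq:DU} with the infimum and supremum over $\cP^\sigma$. After a change of $\alpha$, it is also a dependence uncertainty representation. The usual monotone continuity condition, imposed on one source at a time, reads as follows.

\begin{axiom}[Marginal Continuity]\label{ax:cont}
If $x\succ y\succ z$ in $X$ and the events $E^k\in\Sigma_i$ of one source decrease to $\emptyset$, then $y\succ x_{[E^k]}z$ for some $k$.
\end{axiom}

With infinitely many sources, dominance arguments must also pass to limits. For $g\in\Fdn$, let $\F^+(g)$ be the smallest set of acts closed under these two rules:
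\begin{enumerate}[(a)]
\item It contains $f$ if $\lambda f+(1-\lambda)x\ge h$ and $h\sim\lambda g+(1-\lambda)x$ for some $\lambda\in(0,1]$, $x\in X$ and $h\in\Fdn$.
\item It contains $f$ if it contains acts $f_1,f_2,\dots$ with values in one finite subset of $X$ such that, for every $\omega$, $f(\omega)\succcurlyeq f_k(\omega)$ for all large $k$.
\end{enumerate}
Define $\F^-(g)$ by reversing the statewise comparisons. Rule (b) may be applied repeatedly.

\begin{axiom}[Limit Dominance]\label{ax:limit}
For $g\in\Fdn$, every $f\in\F^+(g)$ satisfies $f\succcurlyeq g$, and every $f\in\F^-(g)$ satisfies $g\succcurlyeq f$.
\end{axiom}

\begin{theorem}[Countably additive representations]\label{thm:sigma}\leavevmode
\begin{enumerate}[(i)]
\item With $n<\infty$ sources, $\succcurlyeq$ has a countably additive representation if and only if it satisfies Axioms \ref{ax:order}--\ref{ax:indep}, $\frac1n$-Diluted Dominance and Marginal Continuity.
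\item With infinitely many sources, every nonconstant affine $u$ and every family of countably additive marginals belong to a preference that satisfies Axioms \ref{ax:order}--\ref{ax:cont}, for all $\lambda$, and has no countably additive representation.
\item With any number of sources, $\succcurlyeq$ has a countably additive representation if and only if it satisfies Axioms \ref{ax:order}--\ref{ax:indep} and Limit Dominance.
\end{enumerate}
\end{theorem}

\section{Overlapping sources}\label{sec:overlap}

A decision maker may understand part of the dependence, for instance between neighboring components. Let $N$ and all $\Omega_i$ be finite, with all subsets measurable. Let $\cH$ be a family of $k$ subsets of $N$, called \emph{blocks}, that cover $N$ and none of which contains another. Each block now plays the role of a source. Thus $Q$ consists of the signed measures whose marginal on every block is zero, $\Fdn$ is defined from this $Q$, and $A$ consists of the sums of functions that each depend on one block. In \eqref{eq:DU}, $\cP$ is the set of all probabilities with given marginals on the blocks, and it is required to be nonempty.

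The family $\cH$ is \emph{acyclic} if its blocks can be ordered as $C_1,\dots,C_k$ so that, for each $j\ge2$, the set $C_j\cap(C_1\cup\dots\cup C_{j-1})$ lies in a single earlier block. A chain of pairs is acyclic, and the three pairs of a triangle are not.

\begin{theorem}[Overlapping sources]\label{thm:overlap}
A preference has a dependence uncertainty representation relative to $\cH$ if and only if it satisfies Axioms \ref{ax:order}--\ref{ax:indep} and $\lambda$-Diluted Dominance for every $\lambda$. A single weight $\lambda$ gives this equivalence for all finite sets $\Omega_i$ and all sets of prizes if and only if $\cH$ is acyclic and $\lambda\le1/k$.
\end{theorem}

\appendix
\section{Proofs}

Reversing the preference and replacing $u$ by $-u$ exchanges lower and upper bounds, so we prove only one of each pair of statements about them. A \emph{grid} is a product $T=\prod_{i\in J}T_i$, where $T_i$ is a finite partition of $\Omega_i$ into nonempty events. Functions on a grid are regarded as members of $B$. Any finitely many members of $A$ are additive functions on a common grid.

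\subsubsection*{Proofs of Section \ref{sec:bounds}}

\begin{proof}[Proof of Proposition \ref{prop:envelope}]
We use the Hahn--Banach theorem in this form: if $K\colon B\to\R$ is superadditive and positively homogeneous and $\varphi\in B$, there is a linear $\mu\ge K$ with $\mu(\varphi)=K(\varphi)$. Positive linear functionals on $B$ are finitely additive measures.

For $b=-\infty$, take $K(\psi)=\sup\{L(a)\mid a\in A,\ a\le\psi\}$, which lies between $\min\psi$ and $\max\psi$. Then $\mu$ is positive. Since $\mu\ge L$ on the linear space $A$, we have $\mu=L$ there, so $\mu\in\cP$. Every $p\in\cP$ satisfies $\int\varphi\md p\ge K(\varphi)=\mu(\varphi)$. This proves all claims for $b=-\infty$.

For finite $b$, subtract a constant to get $b=0\le\varphi$. Let $A_J^+$ be the set of functions $\sum_{i\in J}a_i\in A$ with all $a_i\ge0$. Every nonnegative member of $A$ lies in some $A_J^+$, because $\min a=\sum_i\min a_i$. So it suffices to show, for each $J$, that
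\[
v:=\sup\{L(a)\mid a\in A_J^+,\ a\le\varphi\}=\inf_{p:\ \gamma_J(p)>0}\frac{1}{\gamma_J(p)}\int\varphi\md p .
\]
The inequality ``$\le$'' holds because $\int a\md p\ge\gamma_J(p)L(a)$ on $A_J^+$. For the converse, put
\[
K(\psi)=\sup\{L(a)-s\,\#J\mid a\in A_J^+,\ s\ge0,\ a-s\le\psi\}.
\]
If $(a,s)$ is admissible for $\psi$, then $a'=\sum_i(a_i-s)^+\in A_J^+$ satisfies $a'\le(a-s)^+\le\psi^+$ and $L(a')\ge L(a)-s\,\#J$. Hence $K$ is finite and $K(\varphi)=v$. It is also superadditive and positively homogeneous. The corresponding $\mu$ is positive, and $\mu([E])\ge p_i(E)$ for $i\in J$ and $E\in\Sigma_i$. So $p=\mu/\mu(\Omega)$ has $\gamma_J(p)\ge1/\mu(\Omega)$, and $\int\varphi\md p/\gamma_J(p)\le\mu(\varphi)=v$.
\end{proof}

\subsubsection*{Proofs of Section \ref{sec:model}}

\begin{proof}[Proof of Proposition \ref{prop:neutral}]
Give $B$ the supremum norm. Then $Q$ is the annihilator of $A$ in the dual of $B$, so the functions annihilated by $Q$ form the closure of $A$ in $B$. We show that $A$ is closed. Let a nonconstant $\varphi\in B$ lie in the closure. Choose $a\in A$ whose distance to $\varphi$ is less than half the smallest gap between values of $\varphi$. Then $a(\omega)$ determines $\varphi(\omega)$, so $\varphi$ is a function on a grid $T$. Pick a point in each cell of each $T_i$, and a point in each remaining $\Omega_i$. The product of these choices is a finite copy of $T$ in $\Omega$. On it, $\varphi$ is a limit of additive functions and hence additive. So $\varphi\in A$.

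For the second claim, choose $x,y\in X$ with $u(y)<u(x)$ and $u(y)\le a\le u(x)$. Put $\beta=(a-u(y))/(u(x)-u(y))\in A$ and $h(\omega)=\beta(\omega)x+(1-\beta(\omega))y$. Then $u(h)=a$, and $u'(h)\in A$ for every affine $u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
\emph{2 $\Rightarrow$ 1:} For $h\in\Fdn$, both bounds equal $L(u(h))$ by Propositions \ref{prop:envelope} and \ref{prop:neutral}. So $V$ is affine on $\Fdn$ and equals $u$ on $X$. This gives Axioms \ref{ax:order}--\ref{ax:indep}. Let $f,g,h,x$ be as in Axiom \ref{ax:dom}, with $\lambda f+(1-\lambda)x\ge h$. The function $a=(u(h)-(1-\lambda)u(x))/\lambda\in A$ satisfies $\ulo\le a\le u(f)$ and $L(a)=V(g)$. By \eqref{eq:envelope}, $V(f)\ge\Il_{\ulo}(u(f))\ge V(g)$.

\emph{1 $\Rightarrow$ 2:} Taking $h=\lambda g+(1-\lambda)x$ in Axiom \ref{ax:dom} and using Axiom \ref{ax:indep} on $X$ gives \eqref{eq:BD}. By the mixture space theorem \citep[Chapter 8]{Fishburn}, an Archimedean weak order satisfying independence on a convex set has a cardinally unique affine representation. Let $W$ be such a representation on $\Fdn$, and let $u$ be its restriction to $X$. By \eqref{eq:BD}, every act is ranked between its best and worst outcome. So $u$ is nonconstant, and we may assume that $0$ is interior to $u(X)$.

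Every act $f$ has a certainty equivalent. To see this, let $x$ and $y$ be its best and worst outcome; we may assume $x\succ f\succ y$. The sets of $t\in[0,1]$ with $tx+(1-t)y\succ f$ and with $f\succ tx+(1-t)y$ are disjoint intervals containing $1$ and $0$, respectively. By Axiom \ref{ax:arch} both are open in $[0,1]$, so some $t$ lies in neither. Let $V(f)$ be the utility of a certainty equivalent of $f$. Then $V$ represents $\succcurlyeq$, extends $W$, and satisfies $\min u(f)\le V(f)\le\max u(f)$.

By \eqref{eq:BD}, $W(h)$ depends only on $u(h)$ and is monotone in it. By Proposition \ref{prop:neutral}, $W$ therefore induces a monotone affine function on $\{a\in A\mid a(\Omega)\subseteq u(X)\}$. This set is convex and absorbing in $A$, and the function fixes constants. It extends to a positive linear functional $L$ on $A$ with $L(1)=1$. The marginals $p_i(E)=L(\one_{[E]})$ induce this $L$ in the sense of Section \ref{sec:bounds}.

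It remains to show that $V(f)\ge L(a)$ for all $a\in A$ with $\ulo\le a\le u(f)$. Together with \eqref{eq:envelope} and symmetry, this puts $V(f)$ between the two bounds and so yields $\alpha(f)$. Replacing $a$ by $(1-s)a+s\min u(f)$ and letting $s\downarrow0$, we may assume $\min a\in U_\lambda$. Then $\lambda\min a+(1-\lambda)u(x)\in u(X)$ for some $x\in X$. Also $\lambda\max u(f)+(1-\lambda)u(x)\in u(X)$. So $\lambda a+(1-\lambda)u(x)$ takes its values in $u(X)$ and equals $u(h)$ for some $h\in\Fdn$. If $L(a)\le\min u(f)$, there is nothing to prove. Otherwise $L(a)=u(y)$ for some $y\in X$. Then $h\sim\lambda y+(1-\lambda)x$ and $\lambda f+(1-\lambda)x\ge h$, so Axiom \ref{ax:dom} gives $f\succcurlyeq y$.

\emph{Uniqueness:} In any representation, $u$ represents $\succcurlyeq$ on $X$ and is thus cardinally unique. The value $V(f)$ is the utility of a certainty equivalent. For $x\succ y$, the equation $V(x_{[E]}y)=p_i(E)u(x)+(1-p_i(E))u(y)$ then determines $p_i(E)$.
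\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:envelope}, the bounds in \eqref{eq:conf} enclose those in \eqref{eq:DU}. So a functional of the form \eqref{eq:DU} is of the form \eqref{eq:conf} for every $\lambda$. Theorem \ref{thm:fixed} gives 2 $\Rightarrow$ 1 and uniqueness.

Conversely, the objects $u$, $p_i$ and $V$ constructed above do not depend on $\lambda$. As $\lambda\downarrow0$ we have $\ulo\to-\infty$. Every $a\in A$ is bounded, so $V(f)\ge L(a)$ for all $a\in A$ with $a\le u(f)$. By \eqref{eq:envelope}, $V(f)\ge\min_{p\in\cP}\int u(f)\md p$, and the upper bound is symmetric. The claim about $\lambda=1/n$ follows from Theorem \ref{thm:threshold} and Proposition \ref{prop:values}(i), whose proofs do not use it.
\end{proof}

\subsubsection*{Proofs of Section \ref{sec:leverage}}

\begin{proof}[Proof of Proposition \ref{prop:floor}]
\emph{Let $c\ge\kappa-1$.} Take $0\le\varphi\le1$ and $a^0\in A$ with $a^0\le\varphi$. Regard $a^0$ as an additive function on a grid $T=\prod_{i\in J}T_i$, and put $\psi=(a^0)^+\le\varphi$. By \eqref{eq:envelope}, it suffices to find an additive $a$ on $T$ with $-c\le a\le\psi$ and $L(a)\ge L(a^0)$. Since $T$ is finite, the case $c=\kappa-1$ follows from the case $c>\kappa-1$ by compactness. So assume $c>\kappa-1\ge0$.

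Consider the linear program of maximizing $\sum_i\int a_i\md p_i$ over functions $a_i\ge0$ on $T_i$ with $\sum_ia_i\le\psi+c$. Its dual minimizes $\int(\psi+c)\md\mu$ over measures $\mu\ge0$ on $T$ whose marginals satisfy $\mu_i\ge p_i$. Both are feasible. Let $(a_i)$ and $\mu$ be optimal, and write $\mu(T)=1+\delta$ with $\delta\ge0$. Complementary slackness gives
\begin{equation}\label{eq:slack}
\sum_ia_i=\psi+c\quad\mu\text{-a.e.},\qquad\qquad\mu_i=p_i\ \text{ on }\{a_i>0\}.
\end{equation}

Suppose $\delta>0$. The event $E_i=\{a_i=0\}$ has $\mu_i(E_i)=p_i(E_i)+\delta$, so it is nonempty. Draw a point of $T$ from $\mu/(1+\delta)$, and let $S$ be the set of $i$ whose coordinate lies in $E_i$. Then
\[
\Pr(i\in S)\ge\frac{\eps_i+\delta}{1+\delta}>\eps_i .
\]
Put $t_i=\max a_i$ and $\tau=\sum_it_i$. Then $\tau=\max\sum_ia_i\le1+c$. By \eqref{eq:slack}, almost surely
\[
c\le\sum_ia_i\le\tau-\sum_{i\in S}t_i .
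\]
As $c>0$, some $t_i$ is positive. This $i$ belongs to $S$ with positive probability, so $\tau>c$. Hence $t/(\tau-c)$ is feasible, and
\[
\kappa\ge\frac{\tau}{\tau-c}=1+\frac{c}{\tau-c}\ge1+c,
\]
a contradiction. So $\delta=0$, and $\mu$ has marginals $p_i$. The function $a=\sum_ia_i-c$ satisfies $-c\le a\le\psi$ and $L(a)=\int\psi\md\mu\ge\int a^0\md\mu=L(a^0)$.

\emph{Let $c<\kappa-1$.} Choose a feasible $t\in[0,\infty)^J$ with $\tau=\sum_it_i>1+c$, together with its random set $S$. For $i\in J$ choose a nonempty $E_i\in\Sigma_i$ with $p_i(E_i)<\Pr(i\in S)$. Put
\[
a^*=1-\sum_{i\in J}t_i\one_{[E_i]},\qquad\varphi=(a^*)^+ .
\]
Then $0\le\varphi\le1$ and $\min_{p\in\cP}\int\varphi\md p\ge L(a^*)$. Fix $\omega^*\in\bigcap_{i\in J}[E_i]$. For $i\in N$ define $p_i'(E)=(p_i(E)+\delta\one_E(\omega_i^*))/(1+\delta)$, where $\delta>0$ is so small that $p_i'(E_i)<\Pr(i\in S)$ for $i\in J$. By deleting members of $S$ at random, we may assume $\Pr(i\in S)=p_i'(E_i)\in(0,1)$.

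Let $a\in A$ satisfy $-c\le a\le\varphi$, and take a grid carrying $a$ and all $\one_{[E_i]}$. Draw $S$. Given $S$, draw the coordinates independently: from $p_i'(\cdot\mid E_i)$ if $i\in S$, from $p_i'(\cdot\mid\Omega_i\setminus E_i)$ if $i\in J\setminus S$, and from $p_i'$ if $i\notin J$. The resulting distribution on the grid has marginals $p_i'$. It is concentrated on $\{a^*\ge0\}$, where $a\le\varphi=a^*$. Integrating $a-a^*$ gives $L(a-a^*)+\delta(a-a^*)(\omega^*)\le0$. Since $a(\omega^*)\ge-c$ and $a^*(\omega^*)=1-\tau$,
\[
L(a)\le L(a^*)-\delta(\tau-1-c).
\]
The number $\delta$ does not depend on $a$. Hence $\Il_{-c}(\varphi)<\min_{p\in\cP}\int\varphi\md p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
In cases (ii) and (iii), $U_\lambda=\R$, so \eqref{eq:conf} is \eqref{eq:DU}. Put $c=(1-\lambda)/\lambda$, so that (i) reads $c\ge\kappa-1$. Assume (i). If $u(f)$ is constant, all bounds coincide. Otherwise let $r=\min u(f)<s=\max u(f)$. Then $\ulo\le r-c(s-r)$. Proposition \ref{prop:floor}, applied to $(u(f)-r)/(s-r)$, gives $\Il_{\ulo}(u(f))=\min_{p\in\cP}\int u(f)\md p$. The upper bounds agree by symmetry. So $\lambda$ is sufficient.

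Now suppose that none of the three cases holds. Then $c<\kappa-1$, and either $u$ is bounded, or $\lambda=1$ and $u(X)$ is a half-line. By symmetry, assume that $u$ is bounded below. We can choose $r<s$ in $u(X)$ with
\[
c':=\frac{r-\ulo}{s-r}<\kappa-1 .
\]
Indeed, for bounded $u$, $c'$ tends to $c$ as $r$ and $s$ approach the endpoints of $u(X)$. In the other case, $c'$ tends to $0=c$ as $r\downarrow\inf u(X)$ with $s$ fixed. Proposition \ref{prop:floor} provides $0\le\varphi\le1$ with $\Il_{-c'}(\varphi)<\min_{p\in\cP}\int\varphi\md p$. An act $f$ with $u(f)=r+(s-r)\varphi$ then has $\Il_{\ulo}(u(f))<\min_{p\in\cP}\int u(f)\md p$.

The preference given by \eqref{eq:conf} with $\alpha\equiv1$ is monotone and satisfies the axioms. A dependence uncertainty representation of it would also be of the form \eqref{eq:conf}. By uniqueness it would have the same marginals and, after normalization, the same $u$ and $V$. This contradicts the last inequality.
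\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:values}]
A feasible $t$ satisfies $t_i\le1$ for all $i$ and, by taking expectations, $\sum_i\eps_it_i\le1$.

\emph{(i):} The first inequality gives $\kappa\le n$. If $\sum_i\eps_i<1$, a random singleton $S$ makes $t=(1,\dots,1)$ feasible. Let $\sum_i\eps_i\ge1$. If $J=N$, the expected size of $S$ exceeds $1$, so $t_i+t_j\le1$ for some $i\ne j$. Hence $\sum_it_i\le n-1$, which also holds if $J\neq N$.

\emph{(ii):} If there are at least three sources, let $S$ be a uniformly random pair among three of them and put $t_i=1/2$. This shows $\kappa\ge3/2$. With two sources, the proof of (i) gives $\kappa=1$ if $\eps_1=\eps_2=1/2$ and $\kappa=2$ otherwise. Finally, $\eps_i=1/2$ holds exactly for a fair coin.

\emph{(iii):} If only $l$ of the $\eps_i$ are below $\delta$, the two inequalities give $\kappa\le l+1/\delta$. If there is no such $\delta$, then for every $n$ there are $n$ sources with $\sum_i\eps_i<1$, so $\kappa\ge n$.

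\emph{(iv):} Any two fair coins in $J$ lie together in $S$ with positive probability, so $t_i+t_j\le1$. For three coins this gives $\kappa\le3/2$, and the reverse inequality was shown in (ii). For dice, the second inequality gives $\kappa\le d$. Conversely, take $dl-1$ dice, a uniformly random subset $S$ of size $l$, and $t_i=1/l$. This gives $\kappa\ge d-1/l$ for every $l\ge1$.
\end{proof}

\subsubsection*{Proofs of Section \ref{sec:sigma}}

\begin{proof}[Proof of Theorem \ref{thm:sigma}]
Under a dependence uncertainty representation, $V(x_{[E]}z)=p_i(E)u(x)+(1-p_i(E))u(z)$. So Marginal Continuity holds exactly when $p_i(E^k)\to0$ for all $E^k\downarrow\emptyset$, that is, when the marginals are countably additive. In that case $\cP^\sigma$ contains their product.

\emph{(i):} By Theorem \ref{thm:main}, it suffices to show that $\inf_{p\in\cP^\sigma}\int\varphi\md p\le\min_{p\in\cP}\int\varphi\md p$ for countably additive marginals and $0\le\varphi\in B$. For finitely many Polish spaces and a bounded Borel function $\varphi$, the left side is the supremum of $\sum_i\int a_i\md p_i$ over real integrable Borel functions with $\sum_ia_i\le\varphi$ \citep[Corollary 2.18]{Kellerer}. Such $a_i$ are bounded above. Put $s=\sum_i\sup a_i$. If $s\le0$, replace all $a_i$ by $0$. Otherwise replace $a_i$ by $\max\{a_i,\sup a_i-s\}$; wherever a summand has changed, the new sum is at most $0\le\varphi$. Neither operation lowers $\sum_i\int a_i\md p_i$. The new functions are bounded, so they are uniform limits from below of measurable functions with finitely many values. Now apply \eqref{eq:envelope}.

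\emph{(ii):} The preference represented by $V(f)=\max_{p\in\cP}\int u(f)\md p$ satisfies the axioms. Choose distinct sources $i_1,i_2,\dots$ and nonempty $E^k\in\Sigma_{i_k}$ with $p_{i_k}(E^k)\le1/2$. Let $E=\liminf_k[E^k]$. By Fatou's lemma, $p(E)\le1/2$ for $p\in\cP^\sigma$. On the other hand, $E$ contains states with arbitrary values in any finite set of coordinates. So every $a\in A$ with $a\ge\one_E$ satisfies $a\ge1$, and \eqref{eq:envelope} gives $\max_{p\in\cP}p(E)=1$. Thus $x_Ey\sim x$ for $x\succ y$. As the marginals are unique, no countably additive representation exists.

\emph{(iii):} Limit Dominance implies $\lambda$-Diluted Dominance for every $\lambda$. So in both directions we may assume a dependence uncertainty representation $V$.

Rule (a) for $\F^-(g)$ then admits exactly the acts $f$ with $u(f)\le a$ for some $a\in A$ with $L(a)\le V(g)$. One direction was shown in the proof of Theorem \ref{thm:fixed}. For the other, raise $a$ by a constant until $L(a)=V(g)$, take $u(x)$ interior to $u(X)$ and $\lambda$ small, and choose $h\in\Fdn$ with $u(h)=\lambda a+(1-\lambda)u(x)$. Three facts follow:
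\begin{enumerate}[(F1)]
\item $\F^-(g)\subseteq\F^-(g')$ if $g'\succcurlyeq g$.
\item $f\in\F^-(g)$ if $\max_{p\in\cP}\int u(f)\md p<V(g)$.
\item $\int u(f)\md p\le V(g)$ for all $f\in\F^-(g)$ and $p\in\cP^\sigma$.
\end{enumerate}
Here (F2) uses \eqref{eq:envelope}. For (F3), the acts satisfying the inequality are closed under rule (a) and, by Fatou's lemma, under rule (b). Fact (F3) and its mirror image show that Limit Dominance is necessary.

Assume Limit Dominance. Suppose $E^k\downarrow\emptyset$ in $\Sigma_i$ and $p_i(E^k)\ge\delta>0$ for all $k$, and let $x\succ z$. The set $\F^+(\delta x+(1-\delta)z)$ contains every $x_{[E^k]}z$ by rule (a). It contains $z$ by rule (b), contradicting the axiom. So the marginals are countably additive.

Fix an act $f$, and write $H(\psi)=\sup_{p\in\cP^\sigma}\int\psi\md p$. By symmetry it remains to prove $V(f)\le H(u(f))$. This is clear if $u(f)$ is constant, so normalize $\min u(f)=0$ and $\max u(f)=1$. Let $R$ be the finite set of values of $u(f)$, and for $r\in[0,1]$ choose $x_r\in X$ with $u(x_r)=r$.

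The act $f$ depends on countably many coordinates. Let $\Omega_0$ be their product. Every standard Borel space is Borel isomorphic to a compact metric space, so we may take the factors of $\Omega_0$, and hence $\Omega_0$, to be compact and metrizable. The set $\Pi$ of countably additive probabilities on $\Omega_0$ with the given marginals is weakly compact. Each of them extends to a member of $\cP^\sigma$ by taking a product. Hence $H(\psi)=\sup_{\pi\in\Pi}\int\psi\md\pi$ for bounded Borel $\psi$ on $\Omega_0$.

For Borel $\psi\colon\Omega_0\to R$, let $f_\psi$ be the act $\omega\mapsto x_{\psi(\omega)}$. For an arbitrary set $G\subseteq\Omega_0\times R$, put $\psi_G(\omega)=\max(\{0\}\cup\{r\mid(\omega,r)\in G\})$ and
\[
\nu(G)=\inf\{r\in[0,1]\mid f_\psi\in\F^-(x_r)\text{ for some Borel }\psi\colon\Omega_0\to R,\ \psi\ge\psi_G\}.
\]
The value $r=1$ always qualifies, and $\nu$ is monotone. We use the theorem of \citet{Choquet}. It states that if a monotone function on the subsets of a compact metric space is continuous along increasing sequences of sets and along decreasing sequences of compact sets, then its value at a Borel set is the supremum of its values at compact subsets. We check the two hypotheses.

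Let $G_k\uparrow G$ and $\sup_k\nu(G_k)<r\le1$. By (F1) there are Borel $\psi_k\ge\psi_{G_k}$ with $f_{\psi_k}\in\F^-(x_r)$. Put $\psi=\liminf_k\psi_k\ge\psi_G$. As $R$ is finite, $\psi(\omega)\le\psi_k(\omega)$ for all large $k$. Rule (b) gives $f_\psi\in\F^-(x_r)$, so $\nu(G)\le r$. Hence $\nu(G_k)\uparrow\nu(G)$.

Let $K$ be compact, so that $\psi_K$ is upper semicontinuous. By (F3), $\nu(K)\ge H(\psi_K)$. For $p\in\cP$, the Riesz representation theorem gives a countably additive $\pi$ that agrees with $p$ on the continuous functions on $\Omega_0$. Since the $p_i$ are countably additive, $\pi\in\Pi$. Since $\psi_K$ is a decreasing limit of continuous functions, $\int\psi_K\md p\le\int\psi_K\md\pi$. With (F2) we obtain
\[
\nu(K)=H(\psi_K).
\]
If $K_k\downarrow K$ are compact, the upper semicontinuous functions $\pi\mapsto\int\psi_{K_k}\md\pi$ decrease to $\pi\mapsto\int\psi_K\md\pi$ on the compact set $\Pi$. Their maxima therefore converge, and $\nu(K_k)\downarrow\nu(K)$.

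Finally, let $G$ be the graph of $u(f)$, so that $\psi_G=u(f)$. If $\psi\ge u(f)$ and $f_\psi\in\F^-(x_r)$, then $f\in\F^-(x_r)$ by rule (b), and $V(f)\le r$ by the axiom. Choquet's theorem now gives
\[
V(f)\le\nu(G)=\sup_{K\subseteq G\text{ compact}}H(\psi_K)\le H(u(f)).\qedhere
\]
\end{proof}

\subsubsection*{Proofs of Section \ref{sec:overlap}}

\begin{proof}[Proof of Theorem \ref{thm:overlap}]
The space $A$ is finite dimensional and hence closed, so Proposition \ref{prop:neutral} still holds. Take \eqref{eq:envelope} as the definition of $\Il_b$. The case $b=-\infty$ of Proposition \ref{prop:envelope} and the equivalences in Theorems \ref{thm:main} and \ref{thm:fixed} then use only that $A$ is a linear space containing the constants and that $L$ is positive and linear with $L(1)=1$. The block marginals are read off from $L$, and the Hahn--Banach argument shows $\cP\ne\emptyset$. This proves the first assertion.

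Put $c=(1-\lambda)/\lambda$. As in the proof of Theorem \ref{thm:threshold}, using $u(X)=[0,1]$ for necessity, the weight $\lambda$ always suffices if and only if
\begin{equation}\label{eq:uniform}
\Il_{-c}(\varphi)=\min_{p\in\cP}\int\varphi\md p\quad\text{for all finite }\Omega_i,\text{ all }L\text{ and all }0\le\varphi\le1 .
\end{equation}
We show that \eqref{eq:uniform} holds if and only if $\cH$ is acyclic and $c\ge k-1$.

\emph{Sufficiency.} Order the blocks as in the definition of acyclicity. We claim that every sum $a=a_1+\dots+a_l$, with $a_j$ depending only on $C_j$, can be written as $\max a-\sum_{j\le l}b_j$ with $b_j\ge0$ depending only on $C_j$. This is clear for $l=1$. For $l>1$, let $\bar a_l$ be the maximum of $a_l$ over those coordinates of $C_l$ that lie in no earlier block. Then $\bar a_l$ depends on a single earlier block, and $a_1+\dots+a_{l-1}+\bar a_l$ has the same maximum as $a$. Put $b_l=\bar a_l-a_l$ and use induction.

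Now let $a\in A$ with $a\le\varphi$, and put $s=\max a\le1$. If $s\le0$, let $a'=0$. Otherwise let $a'=s-\sum_{j\le k}\min\{b_j,s\}$. In both cases $a\le a'\le a^+\le\varphi$ and $a'\ge1-k$. This gives \eqref{eq:uniform} for $c\ge k-1$.

\emph{A criterion for necessity.} Let $a^*\in A$ with $a^*\le1$, and let $\emptyset\ne D\subseteq\{a^*\ge0\}$. Suppose that every member of $A$ vanishing on $D$ vanishes at the state $\omega^*$. Then \eqref{eq:uniform} implies $c\ge-a^*(\omega^*)$. To see this, let $L$ be the average over $D$ and $\varphi=(a^*)^+$. By \eqref{eq:uniform} and compactness, some $a\in A$ satisfies $-c\le a\le\varphi$ and $L(a)\ge L(a^*)$. Since $a\le a^*$ on $D$, the two functions agree on $D$, and hence at $\omega^*$.

\emph{Necessity of $c\ge k-1$.} Take $\Omega_i=\{0,1\}$ and $a^*(\omega)=1-\sum_{C\in\cH}\prod_{i\in C}\omega_i$. Let $D$ consist of the indicator vectors of all subsets of blocks. No block contains another, so $a^*\ge0$ on $D$. A member of $A$ is a multilinear polynomial whose monomials are indexed by subsets of blocks. If it vanishes on $D$, all its coefficients vanish, by induction on the size of the subset. The criterion with $\omega^*=(1,\dots,1)$ gives $c\ge k-1$.

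\emph{Necessity of acyclicity.} Call two coordinates adjacent if they share a block. By \citet[Theorem 3.4]{BFMY}, $\cH$ is acyclic if and only if every clique of this graph lies in a block and the graph has no chordless cycle of length at least four. Suppose $\cH$ is not acyclic. Then there are disjoint connected sets $G_1,\dots,G_r\subseteq N$ such that any two are met by a common block and no block meets all of them. For a clique lying in no block, take its singletons. For a chordless cycle $i_1,\dots,i_l$, take $\{i_1\}$, $\{i_2\}$ and $\{i_3,\dots,i_l\}$.

Let $\Omega_i=\{-M,\dots,M\}$ for an integer $M\ge1$. Let $\Lambda$ be the set of states that are constant on each $G_j$ and zero elsewhere. Identify such a state with the vector $z\in\{-M,\dots,M\}^r$ of these constants, and put $s(z)=\sum_jz_j$. Each product $z_jz_{j'}$ can be read off within one block, so some member of $A$ equals $1-s^2/r^2$ on $\Lambda$. Consider the sum of the terms $(\omega_i-\omega_{i'})^2$, over adjacent $i,i'$ in the same $G_j$, and of the terms $\omega_i^2$, over $i\notin\bigcup_jG_j$. This member of $A$ is zero on $\Lambda$ and at least $1$ elsewhere. Subtracting a large multiple of it yields $a^*\in A$ with $a^*\le1$ and $a^*=1-s^2/r^2$ on $\Lambda$. Put $D=\{z\in\Lambda\mid0\le s(z)<r\}$.

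Let $a\in A$ vanish on $D$. On $\Lambda$, it is a sum of functions that each omit some $z_j$. Therefore
\[
\sum_{e\in\{0,1\}^r}(-1)^{s(e)}a(z-e)=0
\]
whenever all these points lie in $\Lambda$. Consider
\[
Y=\{z\in\mathbb Z^r\mid s(z)\ge0\text{ and }s(z)-M\le z_j\le M\text{ for all }j\}\subseteq\Lambda .
\]
If $z\in Y$ and $s(z)\ge r$, then every $z-e$ with $e\ne0$ lies in $Y$ and has a smaller sum. By induction on $s(z)$, $a$ vanishes on $Y$, and in particular at $\omega^*=(M,0,\dots,0)$. The criterion gives $c\ge M^2/r^2-1$ for every $M$, which is impossible.
\end{proof}

\end{document}
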